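\documentclass[1p]{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\F}{\mathsf F}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{A short proof of asymptotic normality for topological statistics\\ of sliced spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a 3D structure is observed only in 2D slices, goodness-of-fit tests can be built from the persistence diagrams of the slices. Cipriani, Hirsch and Vittorietti justified such tests by a central limit theorem for statistics of persistence vineyards and a functional central limit theorem for $M$-bounded persistent Betti numbers. We give a short proof of both results. A single maximal inequality, derived from Doob's inequality, reduces the model to a sum of iid blocks and also yields tightness. The proof needs no cumulants, no martingale central limit theorem and no estimates on the distribution of birth and death times. As a by-product, the functional theorem holds in the uniform topology and without the assumption of bounded factorial moment densities.
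\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{int_sec}

Topological data analysis describes a point cloud through the scales at which its clusters and holes appear and disappear. These scales are recorded in the persistence diagram. If the cloud depends on a parameter, then the points of the diagram move along curves called \emph{vines}, which together form a \emph{persistence vineyard} \cite{vine}.

Cipriani, Hirsch and Vittorietti \cite{chv} take this parameter to be the height of a slice through a 3D material, and use the vines to test models for its microstructure. Their tests rest on asymptotic normality in large windows, which they establish at two levels. The first is a central limit theorem (CLT) for sums of bounded scores of vines \cite[Theorem 2.4]{chv}. The second is a functional CLT for the slice-averaged $M$-bounded persistent Betti numbers \cite[Theorem 2.5]{chv}.

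The proof in \cite{chv} builds on \cite{svane,krebs}. The scalar CLT comes from the martingale method of \cite{py}. For tightness, the criterion of \cite{bickel} requires a fourth-moment bound for each small rectangle of birth and death times. Obtaining it takes a reduction to a grid \cite{davydov}, covariance bounds for products of martingale differences, a decomposition of fourth cumulants, and geometric estimates on \v Cech filtration times from \cite{divol,krebs}. The last step is the reason for assuming bounded factorial moment densities. Later functional CLTs for related models retain such ingredients. In \cite{hkr}, noise is added to a tessellation to obtain the required continuity. The recent work \cite{bgh} combines variance and cumulant bounds with the grid reduction, under a bounded-density assumption.

In this paper, we avoid small rectangles altogether. The persistent Betti numbers form the distribution function of a random measure. For a sum of independent random measures, the \emph{uniform} fluctuation of the distribution function can be bounded through the \emph{total variations} of the summands, wherever their atoms lie (Lemma \ref{max_lem}). Stabilization gives approximations in total variation, so this bound lets us replace the model by a sum of iid blocks. The classical CLT then gives the scalar theorem. The same bound, applied to thin strips of the diagram, gives tightness. All we need to know about $M$-bounded features is that they are local and that their number is polynomially bounded.

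The individual tools are classical. Blocks separated by corridors go back to Bernstein \cite{bernstein}. The closest precedent for our scalar argument is Trinh \cite{trinh}, who derives CLTs for stabilizing Poisson functionals from iid blocks and the Poincar\'e inequality. Finite-range approximation is also used for empirical processes of time series \cite{bhs}. Lemma \ref{max_lem} combines symmetrization \cite{lt} with the iterated Doob inequality of Wichura \cite{wichura} and Cairoli \cite{cairoli}. In Banach space language, it says that the summation operator from $\ell^1$ to $\ell^\infty$ has type 2, and we do not claim it as new. The link between type 2 and the CLT is due to \cite{hjp,zinn}. Our contribution is to show that this one inequality controls the spatial dependence, the edge effects and the tightness.

Section \ref{mod_sec} recalls the setting and states the two theorems, and Section \ref{vor_sec} illustrates our hypothesis for Voronoi tessellations. The theorems are proved in Sections \ref{scal_sec} and \ref{func_sec}. Two lemmas that do not involve the Poisson process are proved in Section \ref{aux_sec}. Section \ref{conc_sec} discusses the scope of the method.

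\section{Methodology and main results}
\label{mod_sec}

We first recall from \cite{chv} the model, the features and the test statistics (Sections \ref{modd_sec}--\ref{stat_sec}). Then, Section \ref{cond_sec} isolates the part of the stabilization hypothesis that we use, and Section \ref{norm_sec} states the results. As in \cite{chv}, the space has dimension 3 and the slices have dimension 2.

\subsection{Model}
\label{modd_sec}

Let $\PP$ be a homogeneous Poisson process of intensity $\lambda>0$ in the slab $Q_\infty:=\R^2\times[0,1]$. For $x\in\R^2$, put
$$Q_r(x):=\big(x+[-r/2,r/2]^2\big)\times[0,1],\qquad Q(x):=Q_1(x),\qquad Q_r:=Q_r(o),$$
where $o$ is the origin. Let $\PP_n:=\PP\cap Q_n$, and let $W_n:=Q_{n-\sqrt n}$ be the eroded window.

A \emph{trajectory} is a curve in $Q_\infty$ with at most one point at each height. A measurable rule $\TT$, covariant under horizontal translations, assigns a trajectory $\TT(P,\varphi)$ to each point $P$ of a finite set $\varphi\subseteq Q_\infty$. We call $P$ its \emph{generator}. The observed trajectories are
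$$\XX_n:=\{\TT(P,\PP_n)\}_{P\in\PP\cap W_n}.$$
The Poisson points may also carry iid marks, such as measurement noise, without any change to the proofs.

\subsection{$M$-bounded persistence diagrams}
\label{pers_sec}

Fix $M>0$ and a degree $q\in\{0,1\}$. For a finite set $\psi\subseteq\R^2$, let $U_r$ be the union of the closed disks $B_r(x)$, $x\in\psi$. The following notions originate in \cite{svane}.

In degree 0, each $x\in\psi$ is a feature with birth time 0. It dies at the first level $r$ where its component in $U_r$ either exceeds diameter $M$, or merges with another component and loses. The loser is decided by the lexicographic order of the centers of the two colliding disks.

In degree 1, a \emph{hole} at level $r$ is a bounded component of $\R^2\setminus U_r$. It is \emph{$M$-bounded} if the centers of the disks forming its boundary have diameter at most $M$. The \emph{center} of a hole is its point farthest from $\psi$, and this largest distance is the death time. The $M$-bounded holes with a common center form one feature, which is born at the first level where such a hole exists. The disks whose contact causes the birth touch the newborn hole, and their centers form the \emph{birth simplex}.

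Ties are broken lexicographically. As in \cite{chv}, we let $\tau$ be a deterministic upper bound for all birth and death times, and we put $K:=[0,\tau]^2$.

\subsection{Test statistics}
\label{stat_sec}

Fix an integer $H\ge1$. At each height $h\in\Xi_H:=\{0,1/H,\dots,(H-1)/H\}$, the trajectories give a planar point cloud. The features of these clouds are grouped into \emph{vines}. In degree 0, there is one vine for each trajectory. In degree 1, two features belong to the same vine if their birth simplices are formed by the same trajectories. (If a simplex gives birth to several features in one slice, we number them in the lexicographic order of their centers and match equal numbers.) Thus, each vine is labeled by a set of trajectories. We call the lexicographically smallest of their generators the \emph{anchor} of the vine.

Write $(B_v(h),D_v(h))$ for the birth and death time of a vine $v$ at a height $h$ where it is present. For a measurable score function $\xi$, the \emph{longitudinal test statistic} and the \emph{slice-averaged $M$-bounded persistent Betti numbers} are
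$$T_n:=\sum_v\xi\big(\{(B_v(h),D_v(h))\}_{h}\big),\qquad
\beta_n^{b,d}:=\frac1H\sum_{h\in\Xi_H}\#\{v\colon B_v(h)\le b,\ D_v(h)\ge d\},$$
where $v$ runs over the vines of $\XX_n$. We abbreviate the score of $v$ by $\xi(v)$.

\subsection{Stabilization condition}
\label{cond_sec}

We only need that a trajectory is determined near its generator and stays near it.

\begin{definition}[Stabilization radius]
For $y\in\Z^2$, let $R_y$ be the smallest integer $r\ge1$ such that
\begin{equation}
\label{stab_eq}
\TT\big(P,(\PP\cap Q_r(y))\cup\mathcal A\big)=\TT\big(P,\PP\cap Q_r(y)\big)\subseteq Q_r(y)
\end{equation}
for all $P\in\PP\cap Q(y)$ and all finite $\mathcal A\subseteq Q_\infty\setminus Q_r(y)$. If there is no such $r$, set $R_y:=\infty$.
\end{definition}

The $R_y$ are identically distributed, and we assume that
\begin{equation}
\label{tail_eq}
\P(R_o>r)=O(r^{-a})\quad\text{for every }a>0.\tag{\textbf{R}}
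\end{equation}

Every rule that is \emph{exponentially stabilizing} in the sense of \cite[Section 2.4]{chv} satisfies \eqref{tail_eq}. Indeed, that hypothesis imposes a stretched exponential tail on a radius $R(o,n)$, which by definition is at least the radius $R'(o,\infty)$ for the whole slab. Conditions (S3) and (S3') in the definition of the latter contain \eqref{stab_eq} with $y=o$ and $r=4R'(o,\infty)$. Hence, $R_o\le4R(o,n)$.

\subsection{Asymptotic normality}
\label{norm_sec}

We can now state the two theorems.

\begin{theorem}[Asymptotic normality; scalar level]
\label{clt_thm}
Suppose that \eqref{tail_eq} holds and that $\xi$ is bounded. Then, $\sigma^2:=\lim_{n\to\infty}n^{-2}\mathsf{Var}(T_n)$ exists in $[0,\infty)$, and $(T_n-\E[T_n])/n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{theorem}

\begin{theorem}[Asymptotic normality; functional level]
\label{fclt_thm}
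Suppose that \eqref{tail_eq} holds. Then, the processes
$$\Big\{\frac{\beta_n^{b,d}-\E[\beta_n^{b,d}]}{n}\Big\}_{(b,d)\in K}$$
converge in distribution to a centered Gaussian process, both in $\ell^\infty(K)$ and in the Skorokhod topology.
\end{theorem}

Here, $\ell^\infty(K)$ is the space of bounded functions with the supremum norm, and convergence in distribution is understood as in \cite[Chapter 18]{vdv}. The Skorokhod space is oriented like the paths of $\beta_n$, which are right-continuous in $b$ and left-continuous in $d$.

By Section \ref{cond_sec}, these statements contain Theorems 2.4 and 2.5 of \cite{chv}. We use neither the conditions (S1) and (S2) of that paper nor its condition (M) on factorial moment densities.

\section{Example}
\label{vor_sec}

The main example of \cite{chv} is the Poisson--Voronoi tessellation of the slab. Here, $\TT(P,\varphi)$ consists of the centroids of the horizontal sections of the cell of $P$, and unbounded cells are discarded.

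To check \eqref{tail_eq}, let $r\ge15$ be an integer and cut $Q_r$ into $400$ translates of $Q_{r/20}$. Each has diameter at most $r/10$. If all of them meet $\PP$, then every point of $Q_r$ is within distance $r/10$ of $\PP\cap Q_r$. By convexity, the cell of any $P\in\PP\cap Q(o)$ with respect to $\PP\cap Q_r$ then lies within distance $r/10$ of $P$. Points outside $Q_r$ are farther than $r/5$ from $P$, so they cannot change this cell. Hence, $\P(R_o>r)\le400\,e^{-\lambda r^2/400}$.

In \cite[Section 3]{chv}, condition (M) is verified after perturbing the centroids by noise. Theorem \ref{fclt_thm} also covers the unperturbed centroids.

\section{Proof of Theorem \ref{clt_thm}}
\label{scal_sec}

Both theorems follow from one approximation result, which we state for random measures. In what follows, a \emph{measure} is a finite signed measure $\nu$ on $K$. We write $|\nu|$ for its total variation norm, and
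$$\|\nu\|:=\sup_{t\in K}\big|\nu([0,t])\big|,\qquad\text{where }[0,t]:=[0,t_1]\times[0,t_2].$$
By right-continuity, the supremum can be restricted to a countable set. For a random measure with $\E[|\nu|^4]<\infty$, put
$$\bar\nu:=\nu-\E[\nu],\qquad \F(\nu):=\E\big[\|\bar\nu\|^4\big]^{1/4}.$$
Then, $\F$ is a seminorm. Constants $C$ depend only on $\lambda,\TT,M,\tau,H$, and their value may change at each occurrence.

We give each vine $v$ a \emph{weight} $w(v)$. This is a finitely supported measure with $|w(v)|\le1$, given by a fixed measurable function of $\{(B_v(h),D_v(h))\}_h$. Let
$$\mu_n:=\sum_v w(v)$$
be the total weight of the vines of $\XX_n$.

\begin{proposition}[Reduction to iid blocks]
\label{block_prop}
For every $\e>0$, there are iid finitely supported random measures $\eta_1,\eta_2,\dots$ with $\E[|\eta_1|^4]<\infty$, and integers $N_n\le n^2$ such that $N_n/n^2$ has a positive limit and
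$$\limsup_{n\to\infty}\frac1n\,\F\Big(\mu_n-\sum_{j\le N_n}\eta_j\Big)\le\e.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{clt_thm}]
We may assume that $|\xi|\le1$. Take $w(v):=\xi(v)\delta_{(0,0)}$, so that $T_n=\mu_n(K)$. With $\eta_j$ and $N_n$ from Proposition \ref{block_prop}, the variables
$$Y_n:=\frac{T_n-\E[T_n]}n\qquad\text{and}\qquad Y_n^\e:=\frac1n\sum_{j\le N_n}\bar\eta_j(K)$$
satisfy $\limsup_n\E[(Y_n-Y_n^\e)^2]^{1/2}\le\e$. The variance of $Y_n^\e$ tends to some $\sigma_\e^2$, and $Y_n^\e$ converges in distribution to $\mathcal N(0,\sigma_\e^2)$ by the classical CLT.

The upper and lower limits of $\E[Y_n^2]^{1/2}$ are therefore within $\e$ of $\sigma_\e$. As $\e$ is arbitrary, they have a common value $\sigma$, and $\sigma_\e\to\sigma$ as $\e\to0$. Finally, for each $u\in\R$,
$$\limsup_{n\to\infty}\big|\E[e^{iuY_n}]-e^{-u^2\sigma_\e^2/2}\big|\le|u|\e,$$
and we let $\e\to0$.
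\end{proof}

The proof of Proposition \ref{block_prop} uses two elementary facts, which we prove in Section \ref{aux_sec}.

\begin{lemma}[Maximal inequality]
\label{max_lem}
Let $\nu_1,\dots,\nu_N$ be independent finitely supported random measures with $\E[|\nu_j|^4]<\infty$. Then,
$$\F\Big(\sum_{j\le N}\nu_j\Big)^4\le480\,\E\Big[\Big(\sum_{j\le N}|\nu_j|^2\Big)^2\Big].$$
\end{lemma}

\begin{lemma}[Locality of vines]
\label{loc_lem}
A family of $N$ trajectories has at most $HN^3$ vines. The vines anchored at $P$, with their birth and death times, do not change when we add trajectories at distance more than $L:=2M+6\tau$ from the trajectory of $P$.
\end{lemma}

Lemma \ref{max_lem} extends to finite-range dependence. Let $I\subseteq\Z^2$ be finite, let $m\ge1$ be an integer, and for $z\in I$ let $\nu_z$ be a finitely supported random measure determined by $\PP\cap Q_m(z)$. Within each of the $m^2$ residue classes modulo $m\Z^2$, the $\nu_z$ are independent. Applying Lemma \ref{max_lem} and Minkowski's inequality in each class, and summing over the classes, gives
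\begin{equation}
\label{mdep_eq}
\F\Big(\sum_{z\in I}\nu_z\Big)\le Cm^2\sqrt{\#I}\,\max_{z\in I}\E\big[|\nu_z|^4\big]^{1/4}.
\end{equation}

Next, we approximate $\mu_n$ by sums of this kind. Let $I_n:=\{z\in\Z^2\colon Q(z)\cap W_n\ne\varnothing\}$, so that $\#I_n/n^2\to1$. For $z\in I_n$ and an integer $k\ge1$, consider the family of trajectories
\begin{equation}
\label{fam_eq}
\big\{\TT\big(P,\PP_n\cap Q_{2k}(z)\big)\big\}_{P\in\PP\cap W_n\cap Q_k(z)},
\end{equation}
and let $\mu_{z,n}^k$ be the total weight of those of its vines that are anchored in $Q(z)$. This measure is determined by $\PP\cap Q_{2k}(z)$. The family has at most $\#(\PP\cap Q_k(z))$ members, which is a Poisson variable with mean $\lambda k^2$. Hence, by Lemma \ref{loc_lem},
\begin{equation}
\label{mom_eq}
\E\big[|\mu_{z,n}^k|^8\big]^{1/8}\le Ck^6.
\end{equation}
For $k\ge2n$, we have $Q_n\subseteq Q_k(z)$, so that the family \eqref{fam_eq} equals $\XX_n$. Thus, almost surely,
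\begin{equation}
\label{end_eq}
\mu_n=\sum_{z\in I_n}\mu_{z,n}^k\qquad\text{for }k\ge2n.
\end{equation}

\begin{lemma}[Stabilization]
\label{stab_lem}
For all $n,k\ge1$ and $z\in I_n$,
$$\E\big[|\mu_{z,n}^{k+1}-\mu_{z,n}^k|^4\big]^{1/4}\le Ck^{-4}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{block_prop}]
First, we truncate the range of dependence. By \eqref{end_eq}, \eqref{mdep_eq} and Lemma \ref{stab_lem},
$$\F\Big(\mu_n-\sum_{z\in I_n}\mu_{z,n}^k\Big)\le\sum_{i\ge k}\F\Big(\sum_{z\in I_n}(\mu_{z,n}^{i+1}-\mu_{z,n}^i)\Big)\le Cn\sum_{i\ge k}i^{-2}.$$
Fix $k$ so large that the right-hand side is at most $\e n/2$.

Second, for an integer $\ell>2k$, we tile the slab by the \emph{blocks} $Q_\ell(\ell y)$, $y\in\Z^2$. Number them in order of increasing $|y|_\infty$. The blocks contained in $W_n$ are then the first $N_n$, where $N_n\le n^2$ and $N_n/n^2\to\ell^{-2}$. For $j\le N_n$, let $\eta_j$ be the sum of $\mu_{z,n}^k$ over all $z$ such that $Q_{2k}(z)$ lies in the $j$th block. For these $z$, the restrictions to $Q_n$ and $W_n$ in \eqref{fam_eq} have no effect. Hence, $\eta_j$ does not depend on $n$ and is determined by the Poisson points in the $j$th block. By translation covariance, the $\eta_j$ are iid, and $\E[|\eta_1|^4]<\infty$ by \eqref{mom_eq}.

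Each $\eta_j$ uses at least $(\ell-2k)^2$ sites $z$. The number of unused sites of $I_n$ is therefore at most
$$\#I_n-N_n(\ell-2k)^2\le\big(4k/\ell+o(1)\big)n^2.$$
Applying \eqref{mdep_eq} and \eqref{mom_eq} to these sites gives
$$\limsup_{n\to\infty}\frac1n\,\F\Big(\sum_{z\in I_n}\mu_{z,n}^k-\sum_{j\le N_n}\eta_j\Big)\le Ck^8\sqrt{k/\ell},$$
which is at most $\e/2$ for large $\ell$.
\end{proof}

We still have to prove Lemma \ref{stab_lem}. This is the only place where \eqref{tail_eq} enters.

\begin{proof}[Proof of Lemma \ref{stab_lem}]
The difference vanishes for $k\ge2n$, so let $k<2n$. By \eqref{mom_eq}, we may also assume that $k$ is so large that $(k-1-\sqrt k)/2>L$. Let $E$ be the event that $R_y\le\sqrt k/4$ for all $y\in\Z^2$ such that $Q(y)$ meets $Q_{k+1}(z)$. By \eqref{tail_eq},
$$\P(E^c)\le(k+3)^2\,\P\big(R_o>\sqrt k/4\big)\le Ck^{-80}.$$

Suppose that $E$ occurs. Let $P\in\PP\cap W_n\cap Q_{k+1}(z)$, and choose $y\in\Z^2$ with $P\in Q(y)$. Every point of the box $Q_{R_y}(y)$ differs from $P$ by at most $\sqrt k/4$ in each horizontal coordinate. Since $\sqrt k/4\le\sqrt n/2$ and $(k+1)/2+\sqrt k/4\le k$, this box lies in $Q_n\cap Q_{2k}(z)$. Hence, by \eqref{stab_eq},
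$$\TT\big(P,\PP_n\cap Q_{2k}(z)\big)=\TT\big(P,\PP_n\cap Q_{2k+2}(z)\big)\subseteq Q_{R_y}(y).$$
Thus, passing from $k$ to $k+1$ in \eqref{fam_eq} keeps all trajectories and only adds some with generators outside $Q_k(z)$. These are at distance at least $(k-1)/2-\sqrt k/2>L$ from the trajectories generated in $Q(z)$. By Lemma \ref{loc_lem}, we get $\mu_{z,n}^{k+1}=\mu_{z,n}^k$ on $E$. Now, the Cauchy--Schwarz inequality and \eqref{mom_eq} give
\[
\E\big[|\mu_{z,n}^{k+1}-\mu_{z,n}^k|^4\big]^{1/4}\le Ck^6\,\P(E^c)^{1/8}\le Ck^{-4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{fclt_thm}}
\label{func_sec}

We use the standard characterization of weak convergence in $\ell^\infty(K)$ \cite[Theorem 18.14]{vdv}. Processes $Z_n$ with bounded paths converge in distribution to a tight limit if and only if
\begin{enumerate}
\item[(i)] their finite-dimensional distributions converge, and
\item[(ii)] for every $\gamma>0$, there is a finite partition $\{K_i\}$ of $K$ with
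$$\limsup_{n\to\infty}\P^*\Big(\max_i\sup_{s,t\in K_i}|Z_n(s)-Z_n(t)|\ge\gamma\Big)\le\gamma,$$
\end{enumerate}
where $\P^*$ denotes outer probability.

\begin{proof}[Proof of Theorem \ref{fclt_thm}]
Take $w(v):=H^{-1}\sum_h\delta_{(B_v(h),\,\tau-D_v(h))}$, where the sum runs over the heights $h\in\Xi_H$ at which $v$ is present. Then, $\beta_n^{b,d}=\mu_n([0,b]\times[0,\tau-d])$, so it suffices to consider $Z_n(t):=\bar\mu_n([0,t])/n$.

A linear combination of finitely many values $\mu_n([0,t])$ is a statistic $T_n$ with a bounded score. By Theorem \ref{clt_thm} and the Cram\'er--Wold device, (i) holds with centered Gaussian limits.

To prove (ii), fix $\e>0$ and take $\eta_j$ and $N_n$ from Proposition \ref{block_prop}. Write $\nu^A$ for the restriction of a measure $\nu$ to a Borel set $A$. Then,
$$\rho(A):=\E\big[|\eta_1|\,|\eta_1^A|\big]$$
defines a finite positive measure on $K$, and $\E[|\eta_1^A|^2]\le\rho(A)$. Given $\delta>0$, choose a grid $0=s_0<\dots<s_m=\tau$ such that $\rho(S)\le\delta$ for each of the $2m$ \emph{strips}
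$$S=(s_{i-1},s_i)\times[0,\tau]\qquad\text{and}\qquad S=[0,\tau]\times(s_{i-1},s_i).$$
Quantiles of the two marginals of $\rho$ provide such a grid. Atoms cause no difficulty, because the intervals are open.

Let $\pi(t)=(\pi_1,\pi_2)$ be obtained by rounding both coordinates of $t$ down to the grid. The level sets of $\pi$ form a finite partition of $K$, and we measure oscillations by the seminorm
$$\omega(\nu):=\sup_{t\in K}\big|\nu([0,t])-\nu([0,\pi(t)])\big|\le2\|\nu\|.$$
The set $[0,t]\setminus[0,\pi(t)]$ is the disjoint union of $(\pi_1,t_1]\times[0,t_2]$ and $[0,\pi_1]\times(\pi_2,t_2]$. Each of these two sets is empty or has the form $S\cap[0,u]$ with a strip $S$ and $u\in K$. Therefore, $\omega(\nu)\le2\max_S\|\nu^S\|$. We bound the maximum of the fourth powers by their sum, apply Lemma \ref{max_lem} in each strip, and expand the square:
\begin{align*}
\E\Big[\omega\Big(\sum_{j\le N_n}\bar\eta_j\Big)^4\Big]
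&\le C\sum_S\E\Big[\Big(\sum_{j\le N_n}|\eta_j^S|^2\Big)^2\Big]
\le C\sum_S\Big(N_n^2\rho(S)^2+N_n\E\big[|\eta_1|^4\big]\Big)\\
&\le Cn^4\delta\rho(K)+Cmn^2\,\E\big[|\eta_1|^4\big].
\end{align*}
The last step uses $\sum_S\rho(S)\le2\rho(K)$. Together with Proposition \ref{block_prop}, this gives
$$\limsup_{n\to\infty}\E\Big[\sup_{t\in K}|Z_n(t)-Z_n(\pi(t))|^4\Big]^{1/4}\le2\e+\big(C\delta\rho(K)\big)^{1/4}.$$
Choosing first $\e$ and then $\delta$ makes the right-hand side arbitrarily small, so (ii) follows from Markov's inequality.

Hence, $Z_n$ converges in $\ell^\infty(K)$ to a centered Gaussian process. The paths of $Z_n$ are distribution functions of measures, so they lie in the Skorokhod space. This space is closed in $\ell^\infty(K)$, and thus also carries the limit. Since the Skorokhod topology is coarser than the uniform one, the convergence holds there as well.
\end{proof}

\section{Auxiliary results}
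\label{aux_sec}

We now prove the two lemmas left open in Section \ref{scal_sec}.

\begin{proof}[Proof of Lemma \ref{max_lem}]
\emph{Symmetrization.} Let $(\nu_j')$ be an independent copy of $(\nu_j)$, and let $(\zeta_j)$ be iid uniform signs, independent of both. By Jensen's inequality and the symmetry of $\nu_j-\nu_j'$,
$$\E\Big\|\sum_j\bar\nu_j\Big\|^4\le\E\Big\|\sum_j\zeta_j(\nu_j-\nu_j')\Big\|^4\le16\,\E\Big\|\sum_j\zeta_j\nu_j\Big\|^4.$$
After conditioning, it suffices to show for deterministic $\nu_j\ne0$ that
\begin{equation}
\label{type_eq}
\E\Big\|\sum_j\zeta_j\nu_j\Big\|^4\le30\Big(\sum_j|\nu_j|^2\Big)^2.
\end{equation}

\emph{Reduction to single atoms.} The left-hand side of \eqref{type_eq} is convex in each $\nu_j$. Moreover, $\nu_j$ is a convex combination of measures $\pm|\nu_j|\delta_x$, with coefficients $|\nu_j(\{x\})|/|\nu_j|$. Hence, we may assume that $\nu_j=c_j\delta_{(a_j,b_j)}$ with $|c_j|=|\nu_j|$.

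\emph{Doob's inequality.} The distribution function of $\sum_j\zeta_j\nu_j$ is now
$$G(s,u):=\sum_{j\colon a_j\le s,\ b_j\le u}\zeta_jc_j.$$
For every $u$, this is a martingale in $s$ with respect to the same filtration $\sigma(\zeta_j\colon a_j\le s)$. Thus, $\max_u|G(s,u)|$ is a submartingale in $s$. Likewise, $G(\tau,u)$ is a martingale in $u$. Two applications of Doob's $L^4$-inequality give
$$\E\Big[\max_{s,u}G(s,u)^4\Big]\le\Big(\frac43\Big)^4\E\Big[\max_uG(\tau,u)^4\Big]\le\Big(\frac43\Big)^8\E\Big[\Big(\sum_j\zeta_jc_j\Big)^4\Big]\le3\Big(\frac43\Big)^8\Big(\sum_jc_j^2\Big)^2.$$
Since $(4/3)^8<10$, this proves \eqref{type_eq}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc_lem}]
In degree 0, there are $N$ vines. In degree 1, the center of a hole is a local maximum of the distance to the point cloud. It therefore has at least three nearest points and is their circumcenter. Thus, each of the $H$ slices has at most $N^3$ features, which proves the first claim.

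For the second claim, note that a vine anchored at $P$ is present only in slices met by the trajectory of $P$. Fix such a slice, and let $x$ be the point of this trajectory in it. At levels $r\le\tau$, the added disks do not meet $B_{L-\tau}(x)$.

In degree 0, the component of $x$ stays in $B_M(x)$ until $x$ dies. Its growth and its collisions up to that time are therefore unaffected by the added disks.

In degree 1, an $M$-bounded hole has diameter at most $M+2\tau$. Consider a feature, before or after the addition, whose birth simplex contains $x$. Its center $p$ is within distance $M+3\tau$ of $x$. Hence, in either configuration, every $M$-bounded hole containing $p$ lies in $B_{2M+5\tau}(x)=B_{L-\tau}(x)$. These holes and the disks touching them are thus the same in both configurations. So is the distance to the point cloud on these holes, because it is at most $\tau$ there. The feature therefore occurs in both configurations, with the same center, birth simplex, birth time and death time.
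\end{proof}

\section{Conclusion and perspective}
\label{conc_sec}

We have derived the scalar and the functional CLT of \cite{chv} from one approximation by iid blocks. The proof in Section \ref{func_sec} does not use the particular form of the weights. For instance, if $\xi_1,\xi_2$ are scores with values in $[0,\tau]$, then the choice $w(v)=\delta_{(\xi_1(v),\xi_2(v))}$ gives a functional CLT for the counts $\#\{v\colon\xi_1(v)\le t_1,\ \xi_2(v)\le t_2\}$. This permits Kolmogorov--Smirnov-type tests for longitudinal quantities such as the length and the mean lifetime of a vine.

Like the statements in \cite{chv}, our theorems assert neither that the limiting variance is positive nor that the limit has continuous paths. The argument also relies on the independence of the Poisson process in disjoint regions. It would be interesting to know whether a similar reduction is possible for the correlated inputs of \cite{svane,hkr}.

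\end{document}
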